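\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem*{AsmX}{Assumption X}
\newtheorem*{AsmT}{Assumption T}
\newtheorem*{AsmP}{Assumption P}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cT}{\mathcal{T}}
\begin{document}

\title{\textbf{Exact Learning Coefficients for ReLU Regression Networks}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines the learning coefficient, that is, the coefficient of $\log n$ in the Bayesian free energy, of regression networks with more rectified linear units (ReLU) than the truth requires. For one hidden layer without intercepts we obtain the coefficient and its multiplicity in closed form, for any width, any number of outputs and two or more inputs. Surplus units allow a threshold to move while the adjacent linear pieces stay fixed, so that the criterion is cubic in some directions, as in unconstrained kink regression. Consequently the coefficient is a multiple of $1/6$ but in general not of $1/2$. Outside an explicit tied case, we show that Watanabe's two-term expansion of the free energy holds although the model is not analytic. We also show that under the posterior the surplus units either vanish at the square root rate or approach the true units at the cube root rate or faster. Finally, for networks of any depth with intercepts and bounded inputs, we find the coefficient at almost every true parameter.
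\end{abstract}

\section{\textbf{INTRODUCTION}}

This paper studies how much the marginal likelihood charges a ReLU network for units that it does not need. In a regular model every parameter costs $\frac12\log n$, see Schwarz (1978). A network with surplus units is not regular, as its parameters are not identified and its information matrix is singular. For analytic models Watanabe (2009) showed that the penalty becomes $\lambda\log n-(\mu-1)\log\log n$. The number $\lambda$ is called the learning coefficient, or real log canonical threshold, and $\mu$ is its multiplicity. They are the inputs of the information criterion of Drton and Plummer (2017), and a local version of $\lambda$ is used to measure the complexity of trained networks, see Lau et al.\ (2025).

Exact values are scarce. Aoyagi and Watanabe (2005) found them for reduced rank regression and Aoyagi (2024) for deep linear networks. Kurumadani (2026) gives upper bounds for analytic activation functions and reviews the known special cases. The ReLU is not analytic, so the standard theory does not cover it. Murfet et al.\ (2020) pointed this out, estimated $\lambda$ by simulation for one hidden layer, and listed the lack of theoretical values for modern networks among the open problems of the field. Nagayasu and Watanabe (2023) proved upper bounds by counting parameters, without matching lower bounds. Aoyagi (2025) stated a formula for one hidden layer with intercepts, obtained by dividing the input space into regions of linearity and adding up reduced rank coefficients. Such sums are multiples of $1/2$. They cannot produce the values found below, which come from the movement of the boundaries between the regions.

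Our starting point is an observation of Hidalgo, Lee and Seo (2019) on threshold regression. If the true regression has a kink and continuity is not imposed, the threshold can move by $\gamma$ while both linear pieces stay fixed, at a cost of order $|\gamma|^3$. The criterion then splits into a quadratic part and a cubic part, and the threshold is estimated at the rate $n^{-1/3}$. A ReLU network is a sum of kinks and is always continuous. However, two units that share a true kink can move their thresholds in opposite directions and leave the outer linear pieces unchanged. Surplus units thus have the same effect as dropping the continuity restriction.

We use this splitting to obtain the following results. First, for one hidden layer without intercepts, which includes the usual teacher--student model with Gaussian inputs, we compute $\lambda$ and $\mu$ for every nonzero true network with non-parallel units. The main difficulty is the lower bound on $\lambda$, since units may cluster at many nested scales and their weights may cancel. Second, outside a tied case, we establish the expansion of the free energy up to $O_p(1)$ and describe what the posterior does with the surplus units. The alternative between vanishing and merging resembles the one found for overfitted mixtures by Rousseau and Mengersen (2011). Third, for deep networks with intercepts and bounded inputs, we replace the upper bound of Nagayasu and Watanabe (2023) by the exact value at almost every true parameter.

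Some of our tools have precedents. Cubic behaviour of the ReLU loss is central to the analyses of gradient descent by Zhou, Ge and Jin (2021) and Xu and Du (2023). The former also use test functions, and split the residual into an averaged unit and a remainder. Trees of nested clusters were used for finite mixtures by Heinrich and Kahn (2018). Our Lemma \ref{lem:prod} extends the calculation of Aoyagi and Watanabe (2005) to columns of unequal scale. The lower bound for deep networks rests on an idea of Rissanen (1986).

Section \ref{sec:model} sets out the model and the assumptions. Section \ref{sec:main} gives the learning coefficient, and Section \ref{sec:bayes} its consequences for the free energy and the posterior. Section \ref{sec:deep} treats deep networks, and Section \ref{sec:concl} lists what remains open. The proofs are in Appendix A and the lemmas on which they rely are in Appendix B.

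\section{\textbf{MODEL AND ASSUMPTIONS}}\label{sec:model}

We observe an i.i.d.\ sample $(x_t,y_t)\in\R^d\times\R^p$, $t=1,\dots,n$, and fit the model
\begin{equation}\label{eq:model}
y_t=f_\theta(x_t)+\xi_t,\qquad f_\theta(x)=\sum_{i=1}^k a_i\,(w_i'x)_+ ,
\end{equation}
where $u_+=u\one\{u>0\}$, $a_i\in\R^p$, $w_i\in\R^d$ and $\theta=(a_i,w_i)_{i\le k}$. The error $\xi_t$ is $\mathcal N(0,I_p)$ and independent of $x_t$. The true regression function is
\[
f_0(x)=\sum_{j=1}^m b_j\,(v_j'x)_+,\qquad |v_j|=1 .
\]
Here $|\cdot|$ is the Euclidean norm of a vector or matrix, and $|\cdot|_\infty$ will denote its largest absolute entry. We write $\angle(w,v)\in[0,\pi/2]$ for the angle between the lines spanned by $w$ and $v$, and abbreviate
\[
h=k-m,\qquad s=d-1,\qquad q=p-1 .
\]
Let $\theta^\circ$ be the parameter whose first $m$ units are the $(b_j,v_j)$ and whose last $h$ units equal $(0,v_1)$.

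\begin{AsmX}
The regressor has a density that is bounded away from zero on the unit ball and bounded above by a multiple of $(1+|x|)^{-d-3}$.
\end{AsmX}

\begin{AsmT}
We have $d\ge2$ and $1\le m<k$. Moreover $b_j\neq0$ for all $j$, and $v_j\neq\pm v_l$ for $j\neq l$.
\end{AsmT}

\begin{AsmP}
The prior $\Pi$ has a bounded density with compact support, which is bounded away from zero in a neighbourhood of $\theta^\circ$.
\end{AsmP}

Assumption \textbf{X} holds for any nondegenerate normal law, and Assumption \textbf{P} for the uniform prior on a large cube. The restrictions on $(b_j,v_j)$ in Assumption \textbf{T} exclude only a null set of true networks of width $m$. Put $\|g\|^2=E|g(x_t)|^2$. Integration in polar coordinates shows that, uniformly over positively homogeneous $g$ of degree one,
\begin{equation}\label{eq:norm}
\|g\|^2\asymp E|g(x_t)|^2\one\{|x_t|\le1\}\asymp\int_{|x|\le1}|g(x)|^2dx .
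\end{equation}
The relations $\lesssim$ and $\asymp$ hide constants that depend only on the dimensions, the law of $x_t$, the true network and the prior.

\subsection{Free Energy and Learning Coefficient}

Let $g_\theta=f_\theta-f_0$. The likelihood ratio and the normalised free energy are
\[
\Lambda_n(\theta)=\exp\sum_{t=1}^n\Big(\xi_t'g_\theta(x_t)-\tfrac12|g_\theta(x_t)|^2\Big),\qquad
F_n=-\log\int\Lambda_n\,d\Pi .
\]
The Kullback--Leibler divergence is $\|g_\theta\|^2/2$, and we set
\[
V(\eps)=\Pi\{\theta:\|g_\theta\|\le\eps\}.
\]
We say that the learning coefficient is $\lambda$, with multiplicity $\mu$, if
\begin{equation}\label{eq:def}
V(\eps)\asymp\psi(\eps):=\eps^{2\lambda}\big(1+(\log(1/\eps))_+\big)^{\mu-1}\qquad\text{as }\eps\to0 .
\end{equation}
For analytic models this agrees with the definition through the poles of a zeta function, see Watanabe (2009, Chapter 7). In our case the existence of such a pair is part of the result.

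\section{\textbf{THE LEARNING COEFFICIENT}}\label{sec:main}

For integers $0\le r\le\min(h,q)$ define
\[
\kappa_r=2sh+(q-r)(h-r)+rs .
\]
Let $\kappa_*$ be the smallest entry of the list
\begin{equation}\label{eq:list}
3ph,\ \kappa_0,\ \kappa_1,\ \dots,\ \kappa_{\min(h,q)} .
\end{equation}

\begin{theorem}\label{th:main}
Under Assumptions \textbf{X}, \textbf{T} and \textbf{P}, (\ref{eq:def}) holds with
\[
\lambda=\frac{m(p+d-1)}{2}+\frac{\kappa_*}{6},
\]
and with $\mu$ equal to the number of entries of (\ref{eq:list}) that equal $\kappa_*$.
\end{theorem}

The first term is half the number of identified parameters of the true network, and the second is the price of the surplus units. For a scalar response we obtain $\mu=1$ and
\[
\lambda=\frac{md}{2}+h\min\Big\{\frac12,\frac{d-1}{3}\Big\}.
\]
For a layer that maps $\R^d$ to itself, with $h\ge2d-2$, we obtain $\mu=1$ and
\[
\lambda=\frac{m(2d-1)}{2}+\frac{(d-1)h}{3}+\frac{(d-1)^2}{6}.
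\]
In general the price per surplus unit tends to $\min\{p/2,(d-1)/3\}$ as $h\to\infty$. By comparison, the counting argument of Nagayasu and Watanabe (2023) for unbounded inputs charges such a unit half its number of outgoing weights, here $p/2$. Table \ref{tab} gives some values.

\begin{table}[htbp]
\centering
\caption{Values of $\kappa_*$ for $d=4$}\label{tab}
\smallskip
\begin{tabular}{c|lllll}
\hline
 & $h=1$ & $h=2$ & $h=3$ & $h=4$ & $h=5$\\ \hline
$p=1$ & 3 & 6 & 9 & 12 & 15\\
$p=2$ & 6 & 12 & 18 & 24 & 30\\
$p=3$ & 8 & $16^\dagger$ & 23 & $30^\dagger$ & 36\\
$p=4$ & $9^\dagger$ & 17 & $25^\dagger$ & 32 & $39^\dagger$\\ \hline
\end{tabular}

\smallskip
{\footnotesize\emph{Note:} $\mu=2$ for entries with a dagger, and $\mu=1$ otherwise.}
\end{table}

\begin{remark}
The following informal calculation explains the list (\ref{eq:list}). Suppose that $h+1$ units $c_i((v_1+\delta_i)'x)_+$, with $\delta_i\perp v_1$, share the first true kink. Outside a thin wedge around the hyperplane $v_1'x=0$, their sum depends only on $\sum c_i$ and $\sum c_i\delta_i'$. These are the regular parameters and must be right to within $\eps$. Inside the wedge the $i$th unit contributes about $|c_i|^2\int_0^{|\delta_i|}u^2du$ to the criterion, which is the cubic term of Hidalgo, Lee and Seo (2019).

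One possibility is that the $h$ surplus weights $c_i$ are of order $\eps$, which has prior mass $\eps^{ph}$. Another is that the surplus $\delta_i$ are of order $\eps^{2/3}$, which has mass $\eps^{2sh/3}$. In the latter case $\sum c_i\delta_i'$ must still be reduced by a factor $\eps^{1/3}$. The first unit takes care of the row in the direction of $b_1$. The other $q$ rows form a reduced rank regression, and a solution of rank $r$ accounts for the rest of $\kappa_r$. The content of Theorem \ref{th:main} is that no other arrangement of the units has mass of larger order.
\end{remark}

\subsection{Behaviour of the Surplus Units}

We speak of the \emph{vanishing}, \emph{merging} or \emph{tied} case according as $3ph$ is smaller than, larger than or equal to $\min_r\kappa_r$. Ties cannot occur if $p=1$ or $p\ge d$, but one does occur for $(p,d,h)=(3,5,8)$. Let $\varsigma(\theta)$ be the $(m+1)$th largest of the numbers $|a_i||w_i|$, and let
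\[
\phi(\theta)=\max_{i\le k}\min_{j\le m}\angle(w_i,v_j).
\]
Thus $\varsigma$ is small when $h$ units are nearly absent, and $\phi$ is small when every fitted threshold is near a true one.

\begin{proposition}\label{pr:mass}
Under Assumptions \textbf{X}, \textbf{T} and \textbf{P} there is $c_0>0$ such that the following hold uniformly in $K\ge1$ and $\eps>0$.

\noindent$(\mathbf a)$ In the vanishing case, $\Pi\{\|g_\theta\|\le\eps,\ \varsigma>K\eps\}\lesssim K^{-c_0}\psi(\eps)$.

\noindent$(\mathbf b)$ In the merging case, $\Pi\{\|g_\theta\|\le\eps,\ \phi>K\eps^{2/3}\}\lesssim K^{-c_0}\psi(\eps)$.

\noindent$(\mathbf c)$ If $\kappa_*<3h\min(p,s)$, then
\[
\limsup_{\eps\to0}\ \psi(\eps)^{-1}\,\Pi\{\|g_\theta\|\le\eps,\ \phi\le\eps^{2/3}/K\}\lesssim K^{-c_0}.
\]
\end{proposition}

\section{\textbf{BAYESIAN INFERENCE}}\label{sec:bayes}

For analytic models the expansion of $F_n$ follows from resolution of singularities. Here we obtain it from Proposition \ref{pr:mass}, which shows that most of the prior mass near the truth lies in a set of bounded local entropy.

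\begin{theorem}\label{th:free}
Let Assumptions \textbf{X}, \textbf{T} and \textbf{P} hold, and let $\lambda$ and $\mu$ be as in Theorem \ref{th:main}. In the vanishing and merging cases,
\[
F_n=\lambda\log n-(\mu-1)\log\log n+O_p(1).
\]
In the tied case, $F_n=\lambda\log n+O_p(\log\log n)$.
\end{theorem}

The same argument locates the posterior.

\begin{theorem}\label{th:post}
Let Assumptions \textbf{X}, \textbf{T} and \textbf{P} hold and let $K_n\to\infty$. Each of the following events has posterior probability tending to one in probability.

\noindent$(\mathbf a)$ In the vanishing case, $\|g_\theta\|\le K_nn^{-1/2}$ and $\varsigma(\theta)\le K_nn^{-1/2}$.

\noindent$(\mathbf b)$ In the merging case, $\|g_\theta\|\le K_nn^{-1/2}$ and $\phi(\theta)\le K_nn^{-1/3}$.

\noindent$(\mathbf c)$ If $\kappa_*<3h\min(p,s)$, also $\phi(\theta)\ge K_n^{-1}n^{-1/3}$.
\end{theorem}

In both cases the regression function is learned at the parametric rate, with no logarithmic loss. Under the condition in $(\mathbf c)$, which holds for instance if $p=d$ and $h\ge2$, the thresholds are learned at exactly the cube root rate.

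\section{\textbf{DEEP NETWORKS WITH INTERCEPTS}}\label{sec:deep}

With intercepts and bounded inputs, a unit can be inactive on the whole support for an open set of parameter values. Surplus units are then free of charge, and a softer argument gives the answer at any depth. In this section only, let $x_t$ have a density that is positive on a box and zero elsewhere, and let
\[
f_\theta(x)=W_{\ell+1}\big(\cdots(W_1x+\beta_1)_+\cdots\big)_++\beta_{\ell+1}
\]
have hidden widths $k_1,\dots,k_\ell$. The true function $f_\vartheta$ has the same form, with widths $m_l\le k_l$ and parameter $\vartheta$. Let $D(\vartheta)$ be the dimension of the span in $L^2$ of the partial derivatives of $f_\vartheta$ with respect to $\vartheta$. This is the functional dimension of Grigsby et al.\ (2022), restricted to the box.

\begin{theorem}\label{th:deep}
Suppose that the prior has a density bounded away from zero on $\{|\theta|_\infty<B\}$. Then, for Lebesgue almost every $\vartheta$ with $|\vartheta|_\infty<B$, we have $\lambda=D(\vartheta)/2$ and $\mu=1$.
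\end{theorem}

The bound of Nagayasu and Watanabe (2023) for bounded inputs is half the number of parameters of the true network. Since each hidden unit can be rescaled, $D(\vartheta)$ falls short of that number by at least $m_1+\dots+m_\ell$.

\section{\textbf{CONCLUSION}}\label{sec:concl}

We have computed the learning coefficient and its multiplicity for ReLU networks with one hidden layer and no intercepts and, at almost every truth, for deep networks with intercepts and bounded inputs. In the former the cubic behaviour of the criterion at a kink changes the leading term of the free energy. Three questions are not settled here. These are the value of $\lambda$ when the true network is zero or has antiparallel units, the coefficient of $\log\log n$ in $F_n$ in the tied case, and the value of $\lambda$ for deep networks without intercepts.

\appendix

\section{\textbf{PROOFS OF MAIN THEOREMS}}

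Below $C$ and $c$ are positive constants whose values may change. We discard the null set where some $w_i=0$. For $A\in\R^p$, $\bar A\in\R^q$ is the vector of its last $q$ coordinates. For a unit vector $e$ and $\delta\perp e$, define $R_\delta$ by
\begin{equation}\label{eq:split}
((e+\delta)'x)_+=(e+\delta)'x\,\one\{e'x>0\}+R_\delta(x).
\end{equation}
If $|\delta|,|\tilde\delta|\le\omega$, then $|R_\delta(x)-R_{\tilde\delta}(x)|\le|\delta-\tilde\delta||x|\one\{|e'x|\le\omega|x|\}$. Since $R_0=0$, (\ref{eq:norm}) gives
\begin{equation}\label{eq:cubic}
\|R_\delta-R_{\tilde\delta}\|\lesssim|\delta-\tilde\delta|\,\omega^{1/2},\qquad\|R_\delta\|\lesssim|\delta|^{3/2}.
\end{equation}

A \emph{state} is a pair of integers $(\nu,r)$ with $0\le\nu\le h$ and $0\le r\le\min(\nu,q)$. Its cost is
\[
\kappa(\nu,r)=3p(h-\nu)+2s\nu+(q-r)(\nu-r)+rs .
\]
A \emph{path} of length $L$ is a sequence of states $(\nu(t),r(t))$, $1\le t\le L$, which is nonincreasing in both coordinates. Its \emph{weight} is $\prod_t2^{-\kappa(\nu(t),r(t))}$.

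\subsection{\textbf{Proof of Theorem \ref{th:main}}}

We show that, when $\eps\asymp8^{-L}$, $V(\eps)$ is comparable to $\eps^{m(p+s)}$ times the total weight of the paths of length $L$.

\medskip\noindent\textbf{Counting paths.} The list (\ref{eq:list}) consists of $\kappa(0,0)$ and the $\kappa(h,r)$. We claim that no state with $0<\nu<h$ minimises $\kappa$. For fixed $r$, $\kappa$ is affine in $\nu$ with slope $2s-2p-1-r$, and $\kappa(r,r)=3ph+3r(s-p)$. If a minimiser has $r<\nu<h$, the slope must vanish. Then $s>p$ and $r\ge1$, so $\kappa(\nu,r)=\kappa(r,r)>\kappa(0,0)$, a contradiction. If a minimiser has $0<r=\nu<h$, then $s\le p$. The slope is then negative and $(\nu+1,r)$ is cheaper, again a contradiction.

Hence $\kappa$ has minimum $\kappa_*$ and exactly $\mu$ minimisers, which are totally ordered. A path is determined by the number of steps it spends in each state, and every other state costs at least $\kappa_*+1$. So for $T\ge0$, the paths with at least $T$ steps outside the minimisers have total weight
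\begin{equation}\label{eq:paths}
\lesssim2^{-T/2}\,2^{-L\kappa_*}(L+1)^{\mu-1}.
\end{equation}
The paths that visit only minimisers have total weight $\binom{L+\mu-1}{\mu-1}2^{-L\kappa_*}$. Note that $\eps^{m(p+s)}2^{-L\kappa_*}(L+1)^{\mu-1}\asymp\psi(\eps)$ when $\eps\asymp8^{-L}$.

\medskip\noindent\textbf{Lower bound.} Let $\eps=8^{-L}$ with $L$ large. Near $\theta^\circ$ write $w_i=\rho_i(v_i+\delta_i)$ and $c_i=\rho_ia_i$, where $\delta_i\perp v_i$ and we put $v_i=v_1$ for $i>m$. For $i>m$ let $\Delta_i=\delta_i-\delta_1$. These changes of variables have Jacobians of order one. Choose the first axis of $\R^p$ along $b_1$. Fix a small constant $\gamma>0$ and an integer $\tau\in[0,L]$. Require $|\rho_i-1|\le\gamma$ for all $i$, together with the following.
\begin{enumerate}
\item[(i)] For $2\le j\le m$, $|c_j-b_j|\le\eps$ and $|\delta_j|\le\eps$.
\item[(ii)] For $i>m$, $|c_i|_\infty\le\gamma8^{\tau-L}$ and $|\Delta_i|_\infty\le\gamma4^{-\tau}$. In addition $|\sum_{i>m}\bar c_i\Delta_i'|_\infty\le\gamma^2\eps$, and the first coordinate of $c_k$ satisfies $c_{k1}>\gamma8^{\tau-L}/2$.
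\item[(iii)] $|c_1+\sum_{i>m}c_i-b_1|\le\eps$ and $\big||b_1|\delta_1+\sum_{i>m}c_{i1}\Delta_i\big|\le\eps$.
\end{enumerate}
These sets lie in the neighbourhood of Assumption \textbf{P}. They are disjoint for different $\tau$ because of the condition on $c_{k1}$.

Let $I=\{1,m+1,\dots,k\}$. By (ii) and (iii), $|\delta_1|\lesssim2^\tau8^{-L}\le4^{-L}$, so $|c_i||\delta_i|^{3/2}\lesssim\eps$ for all $i\in I$. Moreover $\sum_Ic_i=b_1+O(\eps)$ and
\[
\sum_{I}c_i\delta_i'=b_1\delta_1'+\sum_{i>m}c_i\Delta_i'+O(\eps)=O(\eps).
\]
Now (i), (\ref{eq:split}) and (\ref{eq:cubic}) give $\|g_\theta\|\le C\eps$.

Conditions (i) and (iii) contribute a factor of order $\eps^{m(p+s)}$ to the volume. Condition (ii) contributes a multiple of $2^{-3ph(L-\tau)-2sh\tau}$ times the probability in Lemma \ref{lem:prod} with all exponents equal to $\tau$. By that lemma, this product is at least a multiple of the total weight of the paths with $\nu(t)=h$ for $t\le\tau$ and $\nu(t)=0$ afterwards. Summing over $\tau$ accounts for every path that visits only minimisers. Hence $V(C\eps)\gtrsim\psi(\eps)$, and the lower bound follows by monotonicity of $V$.

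\medskip\noindent\textbf{Upper bound: groups.} Let $\eps$ be small and $\|g_\theta\|\le\eps$. We regard $g_\theta$ as a network with $N=k+m$ units, namely the fitted units $(a_i,w_i)$ and the true units $(-b_j,v_j)$. Fix $\eta>0$ such that $N\eta$ is smaller than $1/10$ and than every $\angle(v_j,v_l)$, $j\ne l$. Link two units if their angle is below $\eta$, and call the connected components \emph{groups}. A group has diameter below $N\eta$, so it contains at most one true unit.

If a group contains the $j$th true unit, call it \emph{anchored} and put $e=v_j$, $b=b_j$. Otherwise call it \emph{free} and put $b=0$. For a free group take $e$ from a fixed, sufficiently fine, finite net of the unit sphere, so that its angle with every member lies in $[1/10,1/2]$. For the fitted units of a group write
\[
w_i=\rho_i(e+\delta_i),\qquad\rho_i=w_i'e,\qquad\delta_i\in e^\perp\cong\R^s,\qquad c_i=|\rho_i|a_i .
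\]
Then $|\delta_i|\le1$ and $\angle(w_i,w_l)\asymp|\delta_i-\delta_l|$ within a group. Also $\mathrm{sgn}(w_i'e)a_iw_i'=c_i(e+\delta_i)'$. Lemma \ref{lem:sep} with $\omega=\eta$ yields
\begin{equation}\label{eq:mom}
\Big|\sum c_i-b\Big|\lesssim\eps,\qquad\Big|\sum c_i\delta_i'\Big|\lesssim\eps,
\end{equation}
where the sums run over the fitted units of the group.

Next we select a fitted unit $o$ as the \emph{root} of each group. In a free group it is a unit with the largest $|\rho_i|$. In an anchored group let $\omega=C_0\eps^{2/3}$, and apply Lemma \ref{lem:sep} to the connected component of the true unit when only angles below $\omega$ are linked. The sum of the $c_i$ over this component is within $CC_0^{-3/2}$ of $b$, and hence within $|b|/2$ for a large constant $C_0$. So the component contains a unit $o$ with $|c_o|\ge|b|/(2k)$, which we take as the root. Since $a_o$ is bounded,
\begin{equation}\label{eq:root}
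|\rho_o|\gtrsim1\quad\text{and}\quad|\delta_o|\lesssim\eps^{2/3}\qquad\text{in an anchored group.}
\end{equation}
Rank the fitted units of each group with the root first and the others by decreasing $|\rho_i|$. Then $|\rho_l|\lesssim|\rho_i|$ whenever $l$ is ranked after $i$.

\medskip\noindent\textbf{Upper bound: trees.} In each group start from the singletons $\{\delta_i\}$ of the fitted units, and repeatedly merge two sets at the smallest distance from each other. The leader of a set is its first-ranked member. At each merger one leader, say $i$, loses that role. We make the other leader its parent, and denote by $\cT_i$ the set that $i$ led and by $\ell_i$ the distance between the two sets. Put $\Delta_i=\delta_i-\delta_{\mathrm{parent}(i)}$. For the root, let $\cT_o$ consist of all fitted units of the group and put $\Delta_o=\delta_o$.

By construction $\cT_i$ consists of $i$ and its descendants, so that $\delta_l=\sum_{i:\,l\in\cT_i}\Delta_i$. For $i\ne o$, the set $\cT_i$ is at distance at least $\ell_i$ from the other fitted units of the group. The merging distances are nondecreasing, so $|\Delta_i|\le k\ell_i$. Define
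\[
A_i=\frac{1}{|\rho_i|}\sum_{l\in\cT_i}c_l,\qquad Z_i=|\rho_i|\Delta_i .
\]
The $Z_i$ are bounded, and so are the $A_i$ by the choice of ranking. Since $\sum_lc_l\delta_l'=\sum_iA_iZ_i'$, (\ref{eq:mom}) becomes
\begin{equation}\label{eq:mom2}
\big||\rho_o|A_o-b\big|\lesssim\eps,\qquad\Big|\sum A_iZ_i'\Big|\lesssim\eps .
\end{equation}

Call a fitted unit \emph{surplus} unless it is the root of an anchored group. There are $h$ surplus units, and we claim that each satisfies
\begin{equation}\label{eq:edge}
|A_i||Z_i|^{3/2}\lesssim|\rho_i||A_i||\Delta_i|^{3/2}\lesssim\eps .
\end{equation}
The first inequality holds because $\rho_i$ is bounded. For the root of a free group the second follows from (\ref{eq:mom2}). For a non-root in an anchored group with $\ell_i\le2|\delta_o|$, it follows from (\ref{eq:root}). In the remaining cases $\cT_i$ is at distance at least $\ell_i$ from the other fitted units of its group, including $o$. It is therefore at distance at least $\ell_i/2$ from the true unit, if there is one, and its angle with the other groups is at least $\eta\gtrsim\ell_i$. Lemma \ref{lem:sep} with $\omega=c\ell_i$ gives $\ell_i^{3/2}|\sum_{\cT_i}c_l|\lesssim\eps$, which proves the claim.

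\medskip\noindent\textbf{Upper bound: integration.} The groups, the vectors $e$ and the trees can be chosen in a bounded number of ways, so we may fix them. We have $dw_i=|\rho_i|^sd\rho_i\,d\delta_i$. For fixed $\rho$, the maps $a\mapsto A$ and $\delta\mapsto\Delta$ are triangular with unit diagonal. Therefore
\[
d\theta=d\rho\,dA\,dZ .
\]
In each anchored group choose orthonormal coordinates for the $A_i$ with the first axis along $b$. By (\ref{eq:root}) and (\ref{eq:mom2}), $A_o$ lies within $C\eps$ of $b/|\rho_o|$, and
\[
\Big||\rho_o|^{-1}bZ_o'+\sum_{i\ne o}A_iZ_i'\Big|\lesssim\eps .
\]
Given $\rho$ and the surplus variables, the first row confines $Z_o$ to a ball of radius $C\eps$. The other rows give $|\sum_{i\ne o}\bar A_i Z_i'|\lesssim\eps$. In a free group $|\sum\bar A_iZ_i'|\lesssim\eps$ by (\ref{eq:mom2}). We add these inequalities over the groups, each written in its own coordinates. We then integrate out $\rho$ and the $m$ anchored roots, and divide the surplus variables by a constant so that they lie in unit cubes. The result is
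\begin{equation}\label{eq:red}
V(\eps)\lesssim\eps^{m(p+s)}\,\mathrm{vol}(J_L)
\end{equation}
for an integer $L$ with $8^{-L}\asymp\eps$. Here $J_L$ is the set of $(A_i,Z_i)_{i\le h}$ in $([-1,1]^p\times[-1,1]^s)^h$ such that
\[
\max_{i\le h}|A_i|_\infty|Z_i|_\infty^{3/2}\le8^{-L},\qquad\Big|\sum_{i\le h}\bar A_iZ_i'\Big|_\infty\le8^{-L}.
\]

For a point of $J_L$, let $\tau_i$ be the largest integer in $[0,L]$ with $|Z_i|_\infty\le4^{-\tau_i}$, and put $\nu(t)=\#\{i:\tau_i\ge t\}$. Then $|A_i|_\infty\le8^{\tau_i+1-L}$. The box defined by these bounds on the $A_i$ and $Z_i$ has volume
\[
C\prod_{i\le h}2^{-3p(L-\tau_i)-2s\tau_i}=C\prod_{t=1}^L2^{-3p(h-\nu(t))-2s\nu(t)} .
\]
Under the uniform law on the box, $8^{L}\sum\bar A_iZ_i'$ is distributed as $8MU$, with $M$ and $U$ as in Lemma \ref{lem:prod}. By that lemma, the part of $J_L$ with given $\tau_1,\dots,\tau_h$ has volume at most a multiple of the total weight of the paths whose first coordinate is $\nu(\cdot)$. Each $\nu(\cdot)$ arises from at most $h!$ vectors $(\tau_i)$. Thus (\ref{eq:red}) and (\ref{eq:paths}) with $T=0$ give $V(\eps)\lesssim\psi(\eps)$.\hfill$\blacksquare$

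\subsection{\textbf{Proof of Proposition \ref{pr:mass}}}

By Theorem \ref{th:main} we may take $K$ large. Since $\varsigma$ and $\phi$ are bounded, we may then take $\eps$ small. We keep the notation of the previous proof.

For $(\mathbf a)$, the only minimising state is $(0,0)$. By (\ref{eq:paths}), the parameters with some $\tau_i>T$ have mass $\lesssim2^{-T/2}\psi(\eps)$. For the others $|A_i|\lesssim8^T\eps$ at every surplus unit. The children of a surplus unit are surplus, and $c_i=|\rho_i|A_i-\sum_{l\text{ child of }i}|\rho_l|A_l$. Hence $\varsigma\le C8^T\eps$. Take the largest $T$ with $C8^T\le K$.

For $(\mathbf b)$, every minimising state has $\nu=h$. So the parameters with some $\tau_i<L-T$ have mass $\lesssim2^{-T/2}\psi(\eps)$. Those with some $|\rho_i|<2^{-T}$ have mass $\lesssim2^{-T}\psi(\eps)$, because the bound leading to (\ref{eq:red}) is uniform in $\rho$. For the others, using (\ref{eq:root}) for the anchored roots, all $|\Delta_i|$ and hence all $|\delta_i|$ are $\lesssim8^T\eps^{2/3}$. If there is no free group, this gives $\phi\le C8^T\eps^{2/3}$. If there is one, its members have $|\delta_i|\ge1/10$, so $8^T\eps^{2/3}\gtrsim1$ and the same bound holds trivially. Choose $T$ as before.

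For $(\mathbf c)$, if $\phi\le\eps^{2/3}/K$ then all groups are anchored and $|Z_i|_\infty\le4^{-L-T}$, for an integer $T$ with $4^T\asymp K$. For small $\eps$ we have $L\ge2T$. Apply Lemma \ref{lem:prod} with all exponents equal to $L-2T$, and count sequences as in (\ref{eq:paths}). The relevant part of $J_L$ has volume at most a multiple of
\[
4^{-(L+T)sh}\,2^{-(L-2T)(\kappa_*-2sh)}L^{\mu-1}=4^{-T(3sh-\kappa_*)}\,2^{-L\kappa_*}L^{\mu-1}.
\]
The claim follows because $\kappa_*<3sh$.\hfill$\blacksquare$

\subsection{\textbf{Proof of Theorems \ref{th:free} and \ref{th:post}}}

Put $\psi_n=\psi(n^{-1/2})$, so that $V(un^{-1/2})\lesssim\psi(un^{-1/2})\le u^{2\lambda}\psi_n$ for $u\ge1$. On $B_0=\{\|g_\theta\|\le n^{-1/2}\}$ we have $E|\log\Lambda_n(\theta)|\le3/2$. Jensen's inequality and Theorem \ref{th:main} then give
\begin{equation}\label{eq:den}
F_n\le-\log\Pi(B_0)-\frac{1}{\Pi(B_0)}\int_{B_0}\log\Lambda_n\,d\Pi=-\log\psi_n+O_p(1).
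\end{equation}

For the reverse inequality we use the tests of Le Cam and Birg\'e, see Ghosal, Ghosh and van der Vaart (2000, Section 7). If $P_0$ and $P_1$ are at Hellinger distance $H$, there is a test of $P_0$ against the Hellinger ball of radius $H/2$ around $P_1$, based on $n$ observations, whose error probabilities are at most $e^{-cnH^2}$ for a universal $c>0$. In our model
\[
H^2=2E\big(1-e^{-|f_\theta(x_t)-f_{\tilde\theta}(x_t)|^2/8}\big)\asymp\|f_\theta-f_{\tilde\theta}\|^2,
\]
by (\ref{eq:norm}) and because $|f_\theta(x)|\lesssim|x|$. For $u=2,4,8,\dots$ consider the shell $\Xi_u=\{u/2<n^{1/2}\|g_\theta\|\le u\}$. There is thus a constant $\gamma>0$ with the following property. If the functions $f_\theta$ of a subset of $\Xi_u$ are covered by $N_u$ balls of radius $\gamma un^{-1/2}$, then the truth can be tested against that subset with size at most $N_ue^{-cu^2}$ and type II error at most $e^{-cu^2}$.

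In the vanishing and merging cases, apply Proposition \ref{pr:mass} with $\eps=un^{-1/2}$ and $K=2u^{(2\lambda+1)/c_0}$. It removes from $\Xi_u$ a set of mass $\lesssim\psi_n/u$. By Lemma \ref{lem:cover} the rest has $N_u\le u^C$. Let $u_0$ be a power of two, and let $\mathcal E$ be the event that no test with $u>u_0$ rejects. Then $P(\mathcal E)\to1$ as $u_0\to\infty$, uniformly in $n$. By Fubini's theorem,
\begin{equation}\label{eq:tail}
E\,\one_{\mathcal E}\int_{n^{1/2}\|g_\theta\|>u_0}\Lambda_n\,d\Pi\lesssim\psi_n\sum_{u>u_0}\big(u^{-1}+u^{2\lambda}e^{-cu^2}\big)\lesssim\frac{\psi_n}{u_0}.
\end{equation}
The integral over $n^{1/2}\|g_\theta\|\le u_0$ has expectation $V(u_0n^{-1/2})\lesssim u_0^{2\lambda}\psi_n$. By Markov's inequality $e^{-F_n}=O_p(\psi_n)$. Together with (\ref{eq:den}), this proves the first part of Theorem \ref{th:free}.

In the tied case we remove nothing and take $N_u\le n^C$, which is possible because $\theta\mapsto f_\theta$ is Lipschitz on a compact set. With $u_0$ of the order of a large multiple of $(\log n)^{1/2}$, the same argument gives $e^{-F_n}=O_p(\psi_n(\log n)^\lambda)$. This proves the second part.

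Finally, outside the tied case, (\ref{eq:den}) and (\ref{eq:tail}) show that the posterior probability of a sequence of sets $B_n$ tends to zero in probability whenever
\[
\Pi\big(B_n\cap\{n^{1/2}\|g_\theta\|\le u_0\}\big)=o(\psi_n)\qquad\text{for every fixed }u_0 .
\]
By Proposition \ref{pr:mass}, this holds for the complement of each event in Theorem \ref{th:post}.\hfill$\blacksquare$

\subsection{\textbf{Proof of Theorem \ref{th:deep}}}

Consider the true architecture. For each hidden unit and each on/off pattern of the earlier units, the input to the unit is an affine function of $x$. Its constant term is a nonzero polynomial in $\vartheta$, since it contains the intercept of that unit. Let $\mathcal O$ be the open set, of full measure, where none of these polynomials vanishes.

Call $x$ regular for $\vartheta$ if it is interior to the box and none of the affine functions vanishes at $x$. For $\vartheta\in\mathcal O$ the regular points form an open set of full probability, and at each of them $f_\vartheta(x)$ is locally a polynomial in $(\vartheta,x)$. Also $f_\vartheta(x)$ is locally Lipschitz in $\vartheta$, uniformly in $x$. By dominated convergence, $\Phi:\vartheta\mapsto f_\vartheta\in L^2$ is continuously differentiable on $\mathcal O$. Its derivative has rank $D(\vartheta)$. This rank is at least $r$ if and only if there are $r$ regular points at which the stacked Jacobians $\partial f_\vartheta(x)/\partial\vartheta'$ have rank at least $r$. By the Tarski--Seidenberg theorem the level sets of $D$ are semialgebraic, so $D$ is locally constant outside a closed null set.

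Cover the complement of that set by countably many open sets, on each of which $D$ is constant and $\Psi=\Gamma\circ\Phi$ is a submersion for some bounded linear map $\Gamma:L^2\to\R^D$. The derivatives of $\Psi$ and $\Phi$ have the same kernel. So $\Phi$ is locally a continuously differentiable function of $\Psi$. The set of $\tilde\vartheta$ near $\vartheta$ with $\|f_{\tilde\vartheta}-f_\vartheta\|\le\eps$ therefore has volume $\gtrsim\eps^D$. Give the additional units of the fitted network intercepts in $(-B,-B/2)$ and sufficiently small incoming weights. They are then zero on the whole box, whatever their outgoing weights. This proves $V(\eps)\gtrsim\eps^D$.

Conversely, let $Q$ be the law of $\Gamma f_\theta$ under the prior. Then $V(\eps)\le Q\{z:|z-\Psi(\vartheta)|\le C\eps\}$. By the Lebesgue differentiation theorem for finite measures, the right side is $O(\eps^D)$ unless $\Psi(\vartheta)$ lies in a null subset of $\R^D$. The preimage of a null set under a submersion is null.\hfill$\blacksquare$

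\section{\textbf{AUXILIARY LEMMAS}}

The first lemma is a converse to (\ref{eq:cubic}) that allows arbitrary cancellation between units. Its proof restricts the network to lines, on which it is a kink regression.

\begin{lemma}\label{lem:sep}
Let Assumption \textbf{X} hold and let $g(x)=\sum_{i\le N}a_i(w_i'x)_+$ with all $w_i\ne0$. Let $e$ be a unit vector and $0<\omega\le1$. Suppose that $S\subset\{1,\dots,N\}$ satisfies $\angle(w_i,e)\le1/2$ and $\angle(w_i,w_l)\ge\omega$ for all $i\in S$, $l\notin S$. Then
\[
\Big|\sum_{i\in S}\mathrm{sgn}(w_i'e)\,a_iw_i'\Big|\le C\omega^{-3/2}\|g\|,
\]
where $C$ depends only on $N$, $d$ and the law of $x_t$.
\end{lemma}

\begin{proof}
We may assume that $|w_i|=1$. Denote the sum by $G$ and let $Y=\{y\perp e:|y|<1/2\}$. For $y\in Y$, the function $u\mapsto g(y+ue)$ is continuous and piecewise linear. Each $i$ with $w_i'e\ne0$ adds $a_i|w_i'e|$ to its slope at the point $u_i=-w_i'y/w_i'e$, and $|u_i|<0.3$ for $i\in S$.

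For $i\in S$ and $l\notin S$ with $w_l'e\neq0$ we have
\[
|u_i-u_l|\ge|w_l'(y+u_ie)|=|\zeta_{il}'y|,\qquad\zeta_{il}=w_l-\frac{w_l'e}{w_i'e}\,w_i .
\]
Here $\zeta_{il}\perp e$ and $|\zeta_{il}|\ge\sin\omega\ge\omega/2$. So for a small constant $c\le0.1$, the set $Y_0\subset Y$ on which all $|\zeta_{il}'y|\ge c\omega$ has at least half the volume of $Y$.

Fix a smooth function $\chi_0$ supported in $(-1,1)$ with $\chi_0(0)=1$. For $y\in Y_0$ put
\[
\chi(u)=1-\prod_{i\in S}\Big(1-\chi_0\Big(\frac{u-u_i}{c\omega}\Big)\Big).
\]
Then $\chi(u_i)=1$ for $i\in S$ and $\chi(u_l)=0$ for $l\notin S$. The support of $\chi$ lies in $(-1/2,1/2)$ and has length $O(\omega)$. The second derivatives of $\chi$ and $u\chi$ are $O(\omega^{-2})$, so their squared $L^2$ norms are $O(\omega^{-3})$. Integrating by parts twice,
\[
Ge=\int g(y+ue)\frac{d^2\chi}{du^2}\,du,\qquad-Gy=\int g(y+ue)\frac{d^2(u\chi)}{du^2}\,du .
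\]
By the Cauchy--Schwarz inequality and (\ref{eq:norm}),
\[
\int_{Y_0}\big(|Ge|^2+|Gy|^2\big)dy\le C\omega^{-3}\|g\|^2 .
\]
For a unit vector $\zeta\perp e$, a slab $\{|\zeta'y|<c_1\}$ with $c_1$ small covers at most a quarter of $Y$. Hence $\int_{Y_0}(\zeta'y)^2dy$ is bounded below by a constant. Applying this to the rows of $G(I-ee')$ shows that the left side of the last display is at least a multiple of $|G|^2$.
\end{proof}

In the next lemma $q,h\ge0$ and $s\ge1$ are arbitrary integers.

\begin{lemma}\label{lem:prod}
Let $\tau_1,\dots,\tau_h$ be integers in $[0,L]$ and $\nu(t)=\#\{i:\tau_i\ge t\}$. Let $M$ be $q\times h$ and $U$ be $h\times s$, with all entries independent. Suppose that the entries of the $i$th column of $M$ are uniform on $[-2^{\tau_i},2^{\tau_i}]$ and those of $U$ are uniform on $[-1,1]$. Then
\[
P\{|MU|_\infty\le1\}\le C\sum_{r(\cdot)}\prod_{t=1}^L2^{-(q-r(t))(\nu(t)-r(t))-r(t)s},
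\]
where the sum is over nonincreasing integer sequences with $0\le r(t)\le\min(q,\nu(t))$. If all $\tau_i=L$, the reverse inequality also holds. The constants depend only on $q$, $h$ and $s$.
\end{lemma}

\begin{proof}
We use induction on $q$. If $q=0$ or $h=0$, the probability and the sum both equal one. Otherwise, classify the sequences by the last $u$ with $r(u)\ge1$. The sum becomes
\begin{equation}\label{eq:rec}
\prod_{t=1}^L2^{-q\nu(t)}+\sum_{u\ge1:\,\nu(u)\ge1}2^{-us}\,\Sigma_u\prod_{t>u}2^{-q\nu(t)},
\end{equation}
where $\Sigma_u$ is the corresponding sum with $q-1$ rows, length $u$ and counts $\nu(t)-1$. The first term of (\ref{eq:rec}) is $P\{|M|_\infty\le1\}$.

Consider the event $2^{u-1}<|M|_\infty\le2^u$. By a union bound and relabelling, we may suppose that the maximum is attained at $M_{11}$, so that $\tau_1\ge u$. The event $|M|_\infty\le2^u$ has probability $\prod_{t>u}2^{-q\nu(t)}$. Conditionally on it, $M$ has the same form with exponents $\tilde\tau_i=\min(\tau_i,u)$. For $l,i\ge2$ put
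\[
\tilde M_{li}=M_{li}-M_{l1}M_{1i}/M_{11},
\]
and let $\tilde U$ be $U$ without its first row. Since $|M_{l1}|\le|M_{11}|$, the inequality $|MU|_\infty\le1$ implies $|\tilde M\tilde U|_\infty\le2$. Given $M$ and $\tilde U$, it also confines the first row of $U$ to a set of probability at most $C2^{-us}$.

Given the first row and column of $M$, the entry $\tilde M_{li}$ is a translate of $M_{li}$ by at most $2^{\tilde\tau_i}$. So the density of $\tilde M$ is at most a multiple of that of $2M^\flat$, where $M^\flat$ is a $(q-1)\times(h-1)$ matrix as in the lemma with exponents $\tilde\tau_2,\dots,\tilde\tau_h$. The event under consideration thus contributes at most
\begin{equation}\label{eq:term}
C\,2^{-us}\,P\{|M^\flat\tilde U|_\infty\le1\}\prod_{t>u}2^{-q\nu(t)} .
\end{equation}
By induction the probability in (\ref{eq:term}) is at most $C\Sigma_u$. Comparison with (\ref{eq:rec}) gives the upper bound.

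Now let all $\tau_i=L$ and put $\gamma=1/(8h)$. The event $|M|_\infty\le\gamma$ implies $|MU|_\infty\le1$ and accounts for the first term of (\ref{eq:rec}). For $1\le u\le L$ impose the following conditions:
\begin{itemize}
\item $M_{11}\in(2^{u-1},2^u]$, and the other entries of the first row and column of $M$ are at most $\gamma2^u$ in modulus;
\item $\tilde M=\gamma M^\flat$, where $|M^\flat|_\infty\le2^u$ and $|M^\flat\tilde U|_\infty\le1$;
\item the entries of the first row of $MU$ are at most $1/2$ in modulus.
\end{itemize}
They imply $|M|_\infty\le2^u$ and $|MU|_\infty\le1$. The last condition places the first row of $U$ in a cube of side at least $2^{-u}$, which is contained in $[-1,1]^s$. These events are disjoint from each other and from $\{|M|_\infty\le\gamma\}$, and each has probability at least a multiple of (\ref{eq:term}). Induction and (\ref{eq:rec}) complete the proof.
\end{proof}

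\begin{lemma}\label{lem:cover}
Let Assumptions \textbf{X}, \textbf{T} and \textbf{P} hold and fix $\gamma>0$. There is $C$ such that, for all $\eps>0$ and $K\ge2$, each of the sets
\[
\{f_\theta:\|g_\theta\|\le\eps,\ \varsigma(\theta)\le K\eps\},\qquad\{f_\theta:\|g_\theta\|\le\eps,\ \phi(\theta)\le K\eps^{2/3}\},
\]
with $\theta$ in the support of $\Pi$, can be covered by $K^C$ balls of radius $\gamma\eps$.
\end{lemma}

\begin{proof}
The whole class is covered by $(1+C/\eps)^C$ such balls, so we may assume that $K\eps^{2/3}$ is small. Call a unit \emph{light} if $|a_i||w_i|\le K\eps$, and \emph{aligned} if $\angle(w_i,v_j)\le CK\eps^{2/3}$ for some $j$. In the second set all units are aligned. In the first, deleting $h$ light units leaves a network of $m$ units within $CK\eps$ of $f_0$. Apply (\ref{eq:mom}) to that network. Each anchored group contains a fitted unit, hence exactly one, and this unit has $|\delta_i|\lesssim K\eps$. So in both sets every unit is light or aligned.

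Let $\mathcal L$ be the finite-dimensional space spanned by the functions $Gx$ and $Gx\one\{v_j'x>0\}$, where $G$ is $p\times d$ and $j\le m$. It contains $f_0$. By (\ref{eq:split}) and the identity $(-u)_+=u_+-u$, an aligned unit is an element of $\mathcal L$ plus a remainder $c_iR_{\delta_i}$, with $|c_i|\lesssim1$ and $|\delta_i|\lesssim K\eps^{2/3}$. By (\ref{eq:cubic}), these remainders have norm $\lesssim K^{3/2}\eps$ and are covered by $K^C$ balls of radius $\gamma\eps/(k+1)$. The same is true of the light units. Hence $g_\theta$ is the sum of $k$ such terms and an element of $\mathcal L$ of norm $\lesssim K^{3/2}\eps$. A ball of that radius in $\mathcal L$ is also covered by $K^C$ balls of radius $\gamma\eps/(k+1)$, and the lemma follows.
\end{proof}

\begin{thebibliography}{99}
\bibitem{A24} Aoyagi, M. (2024). Consideration on the learning efficiency of multiple-layered neural networks with linear units. \emph{Neural Networks} 172, 106132.
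\bibitem{A25} Aoyagi, M. (2025). Singular learning coefficients and efficiency in learning theory. arXiv:2501.12747.
\bibitem{AW} Aoyagi, M. and S. Watanabe (2005). Stochastic complexities of reduced rank regression in Bayesian estimation. \emph{Neural Networks} 18, 924--933.
\bibitem{DP} Drton, M. and M. Plummer (2017). A Bayesian information criterion for singular models. \emph{Journal of the Royal Statistical Society B} 79, 323--380.
\bibitem{GGV} Ghosal, S., J. K. Ghosh and A. W. van der Vaart (2000). Convergence rates of posterior distributions. \emph{Annals of Statistics} 28, 500--531.
\bibitem{G} Grigsby, J. E., K. Lindsey, R. Meyerhoff and C. Wu (2022). Functional dimension of feedforward ReLU neural networks. arXiv:2209.04036.
\bibitem{HK} Heinrich, P. and J. Kahn (2018). Strong identifiability and optimal minimax rates for finite mixture estimation. \emph{Annals of Statistics} 46, 2844--2870.
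\bibitem{HLS} Hidalgo, J., J. Lee and M. H. Seo (2019). Robust inference for threshold regression models. \emph{Journal of Econometrics} 210, 291--309. arXiv:1702.00836.
\bibitem{K} Kurumadani, Y. (2026). Upper bounds for local learning coefficients of three-layer neural networks. arXiv:2603.12785.
\bibitem{L} Lau, E., Z. Furman, G. Wang, D. Murfet and S. Wei (2025). The local learning coefficient: a singularity-aware complexity measure. \emph{Proceedings of AISTATS}.
\bibitem{M} Murfet, D., S. Wei, M. Gong, H. Li, J. Gell-Redman and T. Quella (2020). Deep learning is singular, and that's good. arXiv:2010.11560.
\bibitem{NW} Nagayasu, S. and S. Watanabe (2023). Bayesian free energy of deep ReLU neural network in overparametrized cases. arXiv:2303.15739.
\bibitem{R} Rissanen, J. (1986). Stochastic complexity and modeling. \emph{Annals of Statistics} 14, 1080--1100.
\bibitem{RM} Rousseau, J. and K. Mengersen (2011). Asymptotic behaviour of the posterior distribution in overfitted mixture models. \emph{Journal of the Royal Statistical Society B} 73, 689--710.
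\bibitem{S} Schwarz, G. (1978). Estimating the dimension of a model. \emph{Annals of Statistics} 6, 461--464.
\bibitem{W} Watanabe, S. (2009). \emph{Algebraic Geometry and Statistical Learning Theory}. Cambridge University Press.
\bibitem{XD} Xu, W. and S. S. Du (2023). Over-parameterization exponentially slows down gradient descent for learning a single neuron. arXiv:2302.10034.
\bibitem{ZGJ} Zhou, M., R. Ge and C. Jin (2021). A local convergence theory for mildly over-parameterized two-layer neural network. arXiv:2102.02410.
\end{thebibliography}

\end{document}
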